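# Kinetic Ising model in an oscillating field: Proof of a dynamic phase transition for weakly asymmetric waveforms and couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a two-dimensional, nearest-neighbor Ising ferromagnet with Glauber dynamics undergoes a dynamic phase transition in a spatially uniform, periodic field. The proof covers two settings at low temperature, each arbitrarily close to the standard sinusoidally driven model. In the first, the couplings are uniform and the waveform lacks half-wave antisymmetry. There the critical period is determined up to a constant factor: it is the period at which the Avrami extended volume is of order one. In the second, the field is exactly sinusoidal and the couplings carry a weak periodic modulation. The period-averaged magnetization is then spontaneously nonzero for fast driving and zero for slow driving. In both settings the two ordered states coexist over an interval of bias fields, unlike equilibrium Ising phases. For the fully symmetric model we prove only the existence of the disordered dynamic phase.

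## I. INTRODUCTION

A ferromagnet in an oscillating field responds with a delay. If the field varies slowly, the magnetization reverses twice per cycle and traces a hysteresis loop. If it varies quickly, the magnet may never reverse, and the period-averaged magnetization $Q$ remembers the initial state. The change between these responses is the dynamic phase transition (DPT), found in mean-field theory [1] and then in Monte Carlo simulations [2].

Sides, Rikvold, and Novotny (SRN) [3] gave finite-size scaling evidence that the DPT of the two-dimensional kinetic Ising model is a true phase transition. They placed it where the field period is comparable to the lifetime of the metastable phase, although their Avrami approximation does not itself produce a transition. Later simulations and coarse-graining arguments put the DPT in the equilibrium Ising universality class [4] and identified a constant bias as the field conjugate to $Q$ [5]. A generalized conjugate field has been proposed and tested for waveforms without half-wave antisymmetry [6]. The driven mean-field model continues to be studied analytically [7], and the Avrami lifetime in a *static* field is understood rigorously [8]. To our knowledge, however, the DPT has not been proved to exist for any short-range Ising ferromagnet on $\mathbb Z^2$ driven by a uniform field. The periodic states are not known Gibbs measures, so the Peierls argument is unavailable.

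Away from equilibrium, the main tool for proving order is Toom's theorem [9,10], which requires minority droplets to shrink at a nonzero speed. Such erosion gives coexistence without fine tuning [11]. Block arguments extend the theorem to continuous time [12], most recently in work of Chakraborty and Lee [13] on the "squeezing" rules of Lake and Ro [14]. Driven systems have also been engineered to emulate prescribed automata [14–16], notably the Toom ratchet of Stahl, Lake, and Khemani [16].

We show that the ordinary driven Ising model erodes droplets in this way once one of its symmetries is broken, however weakly. The mechanism is a ratchet effect [17]: the net displacement of an interface over one cycle depends on its orientation. We prove two results.

1. Take uniform couplings $J$ and a waveform $h$ with peak magnitude between $2J$ and $4J$. Suppose $h$ satisfies an asymmetry condition, which an arbitrarily small second harmonic and bias can meet. At low temperature $T$ there are two periodic states for periods $P_0\le P\le c_-P_*$ and only one for $P\ge c_+P_*$. Here $P_0$ and $c_\pm$ are independent of $T$, and
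$$P_*=\Big[\int_0^1 e^{-(8J-2|h(u)|)/T}\,du\Big]^{-1/3}.\tag{1.1}$$
2. Take a pure sinusoid of any amplitude below $2J$, and modulate the vertical couplings arbitrarily weakly with period three. At low temperature there is a DPT with spontaneous symmetry breaking.

These results replace numerical evidence by proof, and they hold for infinite systems and infinite times. They do not give critical exponents, and they do not establish order in the exactly symmetric model of SRN.

Section II defines the model, and Sec. III computes interface velocities. Sections IV and V give criteria for the two dynamic phases. The theorems are stated and proved in Sec. VI and discussed in Sec. VII.

## II. MODEL

The spins $s_x=\pm1$, $x\in\mathbb Z^2$, have the Hamiltonian
$$\mathcal H=-\sum_{\langle xy\rangle}J_{xy}s_xs_y-H(t)\sum_x s_x,\qquad H(t)=h(t/P).\tag{2.1}$$
The waveform $h$ is continuous with period 1. We write $H_m=\max|h|$, and $f[\cdots]$ for the fraction of a period during which a condition holds. We consider two sets of couplings.

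- *Uniform:* $J_{xy}=J$.
- *Layered:* horizontal bonds equal $J$. The bonds between rows $j$ and $j+1$ equal $J_j=J-\eta,\ J,\ J+\eta$ for $j\equiv0,1,2\pmod 3$, with $0<\eta<J$.

Each site has a Poisson clock of rate one, and each ring carries an independent uniform variable $U\in[0,1]$. At a ring, $s_x$ is set to $+1$ if $U\le p(F_x)$ and to $-1$ otherwise, where
$$p(F)=\frac1{1+e^{-2F/T}},\qquad F_x=H(t)+\sum_yJ_{xy}s_y .\tag{2.2}$$
This is the Glauber dynamics of SRN in infinite volume, with $k_B=1$. We drive all copies of the system by the same rings. The dynamics is then monotone: raising the initial spins or the field raises all later spins.

Let $s^\pm(t)$ start at time 0 from all plus and all minus. Let $Q^\pm$ be the long-time limits of their mean period-averaged magnetizations, which exist by monotonicity. We define the two dynamic phases as follows.

- The system is **$\epsilon$-ordered** if $\mathbb P(s^+_x(t)=-1)\le\epsilon$ and $\mathbb P(s^-_x(t)=+1)\le\epsilon$ for all $x$ and $t\ge0$. Then $Q^+\ge1-2\epsilon$ and $Q^-\le-1+2\epsilon$.
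- It is **disordered** if $\sup_x\mathbb P(s^+_x(t)\ne s_x^-(t))$ decays exponentially in $t$. All initial conditions then lead to one periodic state. If $h(u+\frac12)=-h(u)$, this state has $Q=0$.

Three auxiliary notions are used throughout. The letters $C,c$ denote positive constants that may change from line to line.

*Seeds.* A ring is a plus seed if it gives $+1$ even when all four neighbors are minus. Minus seeds are defined likewise. With $\Sigma_x=\sum_yJ_{xy}$, seeds occur at $x$ at a rate of at most
$$2e^{-2(\Sigma_x-|H|)/T}.\tag{2.3}$$
The *seedless* dynamics follows Eq. (2.2), except that four aligned neighbors are always copied. It is also monotone.

*Regimes.* The zero-temperature rule is $s_x\leftarrow\operatorname{sgn}F_x$. It changes only when $H$ crosses the finite set $\Theta$ of possible values of $-\sum_yJ_{xy}s_y$. We call the intervals between these thresholds regimes, and we assume $f[h\in\Theta]=0$. A ring is *faulty* if it violates the zero-temperature rule for some configuration of the neighbors. This has probability at most $2e^{-2\operatorname{dist}(H,\Theta)/T}$.

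*Cones.* Fix a time interval of length $t$. Start at $x$ at its end and go backward in time, with permission to step to a neighbor whenever the current site rings. Let $D(x)$ be the set of sites that can be reached. The final spin at $x$ is determined by the initial spins and the rings in $D(x)$. The mean number of paths with $k$ steps is $(4t)^k/k!\le(4et/k)^k$. Hence
$$\mathbb P\big(D(x)\text{ reaches distance }r\text{ from }x\big)\le e^{-r}\qquad(r\ge30t).\tag{2.4}$$

## III. INTERFACE VELOCITIES

For $1\le|n|\le\sqrt2$, let $\Pi(n,r)$ be the configuration that is plus exactly on $\{x\cdot n\le r\}$.

### A. Zero temperature

We say that a regime has *speed at least $v$* in direction $n$ if the following holds. For every $\gamma>0$ there is $c>0$ such that, for all $r$ and all large $t$, the zero-temperature dynamics started from $\Pi(n,r)$ satisfies
$$\mathbb P(s_x(t)=-1)\le e^{-c\sqrt t}\qquad\text{whenever }x\cdot n\le r+(v-\gamma)t.\tag{3.1}$$

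**Lemma 1.** There are constants $v_1,v_2\in[1,4e]$ such that the speeds are at least those in Tables I and II. For uniform couplings and $2J<H<4J$, the speed is also at least $1/\sqrt2$, uniformly over unit vectors $n$.

TABLE I. Uniform couplings.

| Field | $n=\pm(1,0)$ | $n=\pm(1,1)$ |
|---|---|---|
| $2J<H<4J$ | $v_1$ | $v_2$ |
| $0<H<2J$ | $0$ | $1/2$ |
| $-2J<H<0$ | $0$ | $-1/2$ |
| $-4J<H<-2J$ | $-v_1$ | $-v_2$ |

TABLE II. Layered couplings, for $|H|<2J-2\eta$.

| Field | $n=(0,-1)$ | $n=(\pm1,1)$ |
|---|---|---|
| $H>\eta$ | $0$ | $1/2$ |
| $-2\eta<H<\eta$ | $0$ | $0$ |
| $H<-2\eta$ | $0$ | $-1/2$ |

*Proof.* Consider uniform couplings first. For the directions in Table I we may take $r=0$. Let $G_N$ be the time at which a site with $x\cdot n=N$ turns plus.

For $2J<H<4J$, an updated spin becomes plus if and only if it has a plus neighbor. Starting from a half-plane, no plus spin ever flips back. Thus $G_N$ is the minimum, over paths from $x$ to the half-plane, of a sum of independent mean-one exponential site weights. Richardson's shape theorem [18] gives $G_N/N\to1/v_1$ or $1/v_2$ in probability, according to the direction. Straight paths give $v_i\ge1$, as well as the claim for general unit vectors. The path count before Eq. (2.4) gives $v_i\le4e$.

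For $0<H<2J$, two plus neighbors are needed, and an axis interface is frozen. A diagonal interface remains a staircase whose inner corners fill at rate one. Now $G_N$ is the maximum weight of a directed path of $N$ sites. Rost's shape theorem [19] gives $G_N/N\to2$.

In both cases, writing $v$ for the speed, we claim
$$\mathbb P(|G_N-N/v|>\gamma N)\le Ce^{-c\sqrt N}.\tag{3.2}$$
A function of independent exponential variables with Euclidean Lipschitz constant $L$ deviates from its median by more than $a$ with probability at most $Ce^{-ca/L}$ [20]. For the maximum, $L=\sqrt N$. For the minimum, restrict to self-avoiding paths of at most $60N$ sites, so that $L=\sqrt{60N}$. The restriction changes $G_N$ only if the straight path has weight above $2N$, or some path of $60N$ sites from $x$ has weight at most $2N$. The first event is exponentially unlikely. The second has probability at most $4^{60N}(2N)^{60N}/(60N)!\le(8e/60)^{60N}$. This proves Eq. (3.2).

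Since $G_N$ is stochastically increasing in $N$, Eq. (3.2) bounds the advance of the growing phase from both sides. The lower bound gives the rows with $H>0$. The upper bound, with all spins reversed, gives the rows with $H<0$.

For layered couplings and $|H|<2J-2\eta$, a spin follows any three aligned neighbors. A horizontal interface is therefore frozen. In a staircase with plus spins to the lower left, only corner sites can flip. In row $j$ their local field is $H+J_{j-1}-J_j$, which equals
$$H+2\eta\quad(j\equiv0),\qquad H-\eta\quad(j\equiv1,2).\tag{3.3}$$
For $H>\eta$ all corners favor plus, and for $H<-2\eta$ all favor minus. These are the corner-growth processes treated above.

For the remaining range, tile the plane by $3\times3$ *cells* whose top rows have $j\equiv0$. By Eq. (3.3), a plus staircase made of whole cells loses no spin as long as $H>-2\eta$, whatever the other spins are. The half-plane contains such a staircase within a bounded distance of its edge, so the speed is at least zero. Reflection gives the direction $(-1,1)$. ∎

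### B. Low temperature

Let $v(n,H)$ denote the entries of the tables. Assume that $h$ stays in the tabulated range, and set
$$V(n)=\int_0^1v(n,h(u))\,du.\tag{3.4}$$
We need control of the interface over arbitrarily long periods, during which many faulty rings occur.

**Lemma 2.** Consider the seedless dynamics started from $\Pi(n,r)$.

(a) For each $\gamma>0$ there are $\lambda,P_0,T_0>0$ such that, for $T<T_0$ and all $P\ge P_0$,
$$\mathbb P(s_x(P)=-1)\le e^{\lambda[x\cdot n-r-(V(n)-\gamma)P]}.\tag{3.5}$$

(b) For uniform couplings and $\delta>0$ there are $A,\lambda,T_0>0$ with the following property. If $T<T_0$, $|n|=1$, and $2J+\delta\le H\le4J-\delta$ throughout $[0,t]$, then
$$\mathbb P(s_x(t)=-1)\le Ae^{\lambda(x\cdot n-r-t/2)}.\tag{3.6}$$

*Proof.* Consider a time step of length at most $\tau$. Let $E_{xy}$ be the event that $y\in D(x)$ and that $s_x$ ends up minus when the step starts with plus spins exactly on $\{z\cdot n<y\cdot n\}$.

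Suppose the actual spin at $x$ ends up minus. Since seeds are absent, $D(x)$ contains an initially minus site. Choose such a site $y$ with the smallest $y\cdot n$. By monotonicity $E_{xy}$ occurs, and this event is independent of the past. The probabilities $\pi$ and $\pi'$ of a minus spin before and after the step therefore satisfy
$$\pi'(x)\le\sum_y\mathbb P(E_{xy})\,\pi(y).$$
Thus each step multiplies a bound of the form $\pi(y)\le \mathrm{const}\cdot e^{\lambda y\cdot n}$ by at most
$$M=\sup_x\sum_y\mathbb P(E_{xy})\,e^{\lambda(y-x)\cdot n}.\tag{3.7}$$

Take $\tau$ large and $\lambda=\tau^{-3/4}$. By Eq. (2.4), the terms with $|y-x|\ge30\tau$ sum to at most $e^{-\tau}$. There are $O(\tau^2)$ other terms, each at most $e^{43\lambda\tau}$. Since $\lambda\tau=\tau^{1/4}$, every step has $M\le e^{44\lambda\tau}$.

Call a step of length $\tau$ *regular* if $H$ stays in one regime, with speed at least $v$, at distance at least $\delta$ from $\Theta$. For $T<T_0(\tau,\delta)$, a faulty ring occurs in $D(x)$ with probability at most $e^{-\tau}$. Fix $\gamma'>0$ and split the nearby terms into two groups.

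- If $(y-x)\cdot n\ge1-(v-\gamma')\tau$, then Eq. (3.1) gives $\mathbb P(E_{xy})\le2e^{-c\sqrt\tau}$. These terms sum to at most $C\tau^2e^{43\tau^{1/4}-c\sqrt\tau}$.
- The remaining terms sum to at most $C\tau^2e^{-\lambda(v-\gamma')\tau}$.

Hence $M\le e^{-\lambda(v-2\gamma')\tau}$ for a regular step when $\tau$ is large.

Initially $\pi(y)\le e^{\lambda(y\cdot n-r)}$. Divide the period into steps. As $P\to\infty$, the fraction of irregular steps is asymptotically at most $f[\operatorname{dist}(h,\Theta)\le\delta]$, which tends to zero with $\delta$. Choose $\gamma'$ and $\delta$ small, then $\tau$ large, and then $T_0$ and $P_0$. Multiplying the factors $M$ gives (a). In (b), every step but the last is regular with $v=1/\sqrt2>1/2$, and the last contributes the constant $A$. ∎

## IV. ORDERED DYNAMIC PHASE

We use two published results.

*Toom's theorem* (Ref. [9], Theorems 5 and 6, in the form given in Ref. [10]). Let $N_1,\dots,N_m\subset\mathbb Z^2$ be finite nonempty sets whose convex hulls have empty intersection. Start from $\xi\equiv1$. Set $\xi_z(k+1)=1$ if and only if there is no error at $(z,k)$ and $\xi(k)\equiv1$ on $z+N_i$ for some $i$. If errors are independent with probability $\epsilon'$, then $\sup_k\mathbb P(\xi_z(k)=0)\to0$ as $\epsilon'\to0$.

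*Domination* [21]. Consider a field of errors with a fixed finite range of dependence, in which each error has probability at most $\epsilon''$. It is stochastically dominated by independent errors whose probability tends to zero with $\epsilon''$.

The block construction below follows the strategy of Refs. [12,13]. Its input is the net motion over a whole cycle, because here an interface may retreat a long way before it advances.

**Lemma 3.** Let $n_i\in\{-1,0,1\}^2\setminus\{0\}$, $w_i>0$, and $|V_i|\le12$, for $i=1,\dots,m$, satisfy
$$\sum_iw_in_i=0,\qquad\sum_iw_iV_i>0.\tag{4.1}$$
For each $\epsilon>0$ there is $\epsilon_1>0$, depending only on $\epsilon$ and these data, with the following property. Suppose that $t\ge1/\epsilon_1$ is a multiple of $P$ and that

(i) the mean number of seeds at any site during $[0,t]$ is at most $\epsilon_1t^{-2}$;

(ii) for all $i$ and $r$, the seedless dynamics started from $\Pi(n_i,r)$ has $\mathbb P(s_x(t)=-1)\le\epsilon_1t^{-2}$ whenever $x\cdot n_i\le r+V_it$.

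Then $\mathbb P(s_x^+(t')=-1)\le\epsilon$ for all $x$ and all $t'\ge0$.

*Proof.* Fix $b>0$ with $\sum w_iV_i>5b\sum w_i$. Put $\ell=\lceil bt\rceil$ and $Z=\lceil30/b\rceil+1$. Define the blocks $B_z=\ell z+[0,\ell)^2$ and the nonempty sets
$$N_i=\{z\in\mathbb Z^2:\ |z|_\infty\le Z,\ z\cdot n_i\le5-V_i/b\}.$$
A point $z$ in all their convex hulls would satisfy $0=\sum w_i\,z\cdot n_i\le\sum w_i(5-V_i/b)<0$. So the hulls have empty intersection.

Let $W$ be the union of the blocks with $|z|_\infty\le Z$, and put $r_i=3\ell-V_i\ell/b$. Every site of $W$ with $y\cdot n_i\le r_i$ lies in a block indexed by $N_i$. For large $t$, every $x\in B_0$ satisfies $x\cdot n_i\le2\ell\le r_i+V_it$.

Declare an error at $(0,0)$ if one of the following happens during $[0,t]$:

- the cone of a site in $B_0$ leaves $W$;
- a seed occurs in $W$;
- for some $i$, the seedless dynamics started from $\Pi(n_i,r_i)$ ends with a minus spin in $B_0$.

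The union of these events is determined by the rings in $W$. By Eq. (2.4), (i), and (ii), its probability is at most $C\epsilon_1$. Define errors at $(z,k)$ in the same way, shifted by $\ell z$ in space and $kt$ in time. They have a finite range of dependence that does not depend on $t$.

Suppose there is no error at $(z,k)$ and all blocks in some $z+N_i$ are entirely plus at time $kt$. By monotonicity, $B_z$ is then entirely plus at time $(k+1)t$. The indicators of plus blocks therefore dominate Toom's process. By the two quoted results, each block is plus at each time $kt$ with probability tending to one as $\epsilon_1\to0$.

Finally, let $kt\le t'\le(k+1)t$ and $x\in B_z$. The spin $s_x^+(t')$ is plus if $W+\ell z$ was entirely plus at time $kt$, contains the cone of $x$, and receives no seed. The probability of this also tends to one. ∎

The minus state is treated by applying the lemma to the waveform $-h$.

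## V. DISORDERED DYNAMIC PHASE

### A. A finite-size criterion

Start two copies from all plus and all minus at the beginning of a time interval $I$. Let $q(I,\ell)$ be the largest probability, over $\ell\times\ell$ squares, that they differ somewhere in the square at the end of $I$. The next lemma is a periodic version of a standard criterion for monotone dynamics [22].

**Lemma 4.** For each $K\ge1$ there are $q_K>0$ and $\ell_K$ such that, for $\ell\ge\ell_K$, either of the following conditions implies disorder.

(a) $P\le K\ell$, and $q(I,\ell)\le q_K$ for some interval $I$ of length at most $P$.

(b) Some window of length $\theta P$, with $0<\theta\le1$, has $q(I,\ell)\le q_K$ for all its subintervals of length $t$. Here $1\le t\le K\ell$, and $\theta P/t$ exceeds a constant depending only on $\theta$ and $K$.

*Proof.* Let $I_1,\dots,I_k$ be consecutive intervals of length at most $K\ell$, each with $q(I_j,\ell)\le q_K$. Tile the plane by squares of side $\ell$. A disagreement in a square $B$ at the end of $I_j$ requires three events:

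- extremal copies restarted at the beginning of $I_j$ disagree in $B$;
- the cone $D(B)$ meets some square $B'$;
- $B'$ contained a disagreement at the beginning of $I_j$.

The third event is independent of the first two. Each interval therefore multiplies the largest disagreement probability by at most
$$\sum_{B'}\min\{q_K,\ \mathbb P(D(B)\cap B'\neq\emptyset)\}.$$
By Eq. (2.4), this sum is at most $CK^2q_K+o(1)$ as $\ell\to\infty$. We choose $q_K$ and $\ell_K$ to make it at most $1/2$. Then
$$q(I_1\cup\dots\cup I_k,\ell)\le2^{-k}.\tag{5.1}$$

In case (a), extend $I$ backward to a full period, which cannot increase $q$. Apply Eq. (5.1) to successive periods, and use Eq. (2.4) for intermediate times.

In case (b), apply Eq. (5.1) to $k=\lfloor\theta P/t\rfloor$ consecutive subintervals. A square of side $\lceil P\rceil$ is covered by at most $Ck^2$ squares of side $\ell$. For large $k$ we have $Ck^22^{-k}\le q_1$, so (a) holds with $K=1$. ∎

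### B. Nucleation and growth

**Lemma 5.** Take uniform couplings and $\delta,\epsilon>0$. There are $C_1,t_0,T_0$ with the following property. Let $T<T_0$ and $t_0\le t\le e^{3J/T}$. Suppose that $2J+\delta\le H\le4J-\delta$ on $I=[t_1,t_1+2t]$, and that
$$t^2\int_{t_1}^{t_1+t}e^{-(8J-2H(t'))/T}\,dt'\ge C_1.\tag{5.2}$$
Then $q(I,\lceil t/10\rceil)\le\epsilon$.

*Proof.* Let $B$ be a square of side $\lceil t/10\rceil$. We show that the copy started from all minus is likely to end entirely plus in $B$.

Minus seeds have rate at most $e^{-12J/T}$. They occur in the cone of $B$ with probability at most $Ce^{-3J/T}+Ct^2e^{-t}$, which is small. We may therefore modify the dynamics so that four plus neighbors are always copied. The modified dynamics dominates the seedless one.

*Growth.* Suppose the disk of radius $R$ about $x_0$ is plus, and let $R/8000\le\Delta\le R/4000$. Take $x$ with $|x-x_0|\le R+\Delta/4$, and let $n$ be the unit vector along $x-x_0$ (any unit vector if $x=x_0$). Since
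$$(R-\Delta/8)^2+(30\Delta)^2\le R^2,$$
every site $y$ within $30\Delta$ of $x$ with $(y-x_0)\cdot n\le R-\Delta/8$ lies in the disk. By Eqs. (2.4) and (3.6), $s_x$ is minus after a time $\Delta$ with probability at most $e^{-30\Delta}+Ae^{-\lambda\Delta/8}$.

The plus disk thus grows to radius $R+\Delta/4$, except with probability $CR^2e^{-cR}$. Under iteration the radii grow geometrically, and the steps can be adjusted to fill any sufficiently long time. Fix an integer $R_0$ so large that the failure probabilities, starting from $R=R_0$, sum to less than $\epsilon/3$.

*Nucleation.* Pack $B$ with disjoint squares of side $2R_0+1$. For each such square and each integer $0\le k<t$, consider the following event.

- During $[t_1+k,t_1+k+1]$, the center rings exactly once, and the ring is a plus seed.
- During the next unit of time, the center does not ring. Every other site of the square rings exactly once, in order of increasing lattice distance from the center, with $U\le1/2$.

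Since $H>2J$, this event leaves the square entirely plus. Its probability is at least $c(R_0)$ times the integral of $e^{-(8J-2H)/T}$ over the first unit of time.

Events with $k$ of a fixed parity are independent. By Eq. (5.2), for one parity their probabilities sum to at least $c(R_0)C_1$. For large $C_1$, one of them occurs with probability at least $1-\epsilon/3$.

The first occurrence ends at a stopping time, after which a time of at least $t-2$ remains. By the growth estimate, the disk then reaches radius $(t-2)/4$, which exceeds the diameter of $B$. ∎

### C. Slow driving at arbitrary amplitude

**Lemma 6.** For either set of couplings, if $e^{2H_m/T}\ge32$, the system is disordered for all sufficiently large $P$. For uniform couplings the same holds at every $T>0$, provided $H_m>0$.

*Proof.* By spin reversal, assume that $h$ attains the value $+H_m$. Consider first the static field $H_m$. Let $\mu^\pm_L$ be the Gibbs measures with plus and minus boundary conditions in the square $\Lambda_L$ of side $2L+1$ centered at $x$. We claim
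$$\mu_L^+(s_x=1)-\mu_L^-(s_x=1)\le Ce^{-cL}.\tag{5.3}$$
For uniform couplings this is known at all $T$ in any nonzero field [23]. For the low-temperature statement we give a short proof in the spirit of Ref. [24].

Under $\mu_L^-$, let $\mathcal M$ be the set of sites joined to the boundary by minus spins. Given $\mathcal M$, the rest of the square has plus boundary conditions. By monotonicity, the left side of Eq. (5.3) is at most $\mu_L^-(x\in\mathcal M)$.

Fix a set $S$. Consider the event that $S$ is entirely minus and that at most $k$ bonds join it to other minus spins. Flipping $S$ shows that this event has probability at most $2^{-5|S|}e^{4Jk/T}$. We use this bound twice.

First, $\mathcal M$ has at most $2^{8L+4m}$ possible values of size $m$, each with $k\le8L+4$. Hence $\mu^-_L(|\mathcal M|>KL)\le2^{-L}$ for a large constant $K$.

Second, suppose that $|\mathcal M|\le KL$ and $x\in\mathcal M$. For some $r\in[L/2,L]$, the outermost layer of $\Lambda_r$ contains at most $2K$ sites of $\mathcal M$. The component of $x$ in $\mathcal M\cap\Lambda_r$ then has at least $L/2$ sites and $k\le4K$. There are at most $2^{4m}$ connected sets of size $m$ containing $x$. This case therefore has probability at most $C2^{-L/2}$, and Eq. (5.3) follows.

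Next we use the recursion of Martinelli and Olivieri [25]. Let $d(t)=\sup_x\mathbb P(s_x^+(t)\ne s_x^-(t))$ in the static field. Comparison with the dynamics in $\Lambda_L$ and Eq. (5.3) give $d(t)\to0$.

Compare $s^+$ with a stationary copy started from a Gibbs measure. With probability at most $|\Lambda_L|d(t)$ they differ in $\Lambda_L$ at time $t$. In that case they differ at $x$ at time $2t$ with conditional probability at most $d(t)$.

Otherwise, both lie between the two dynamics in $\Lambda_L$ with plus and minus boundary conditions, started at time $t$ from the stationary copy. The laws of these two dynamics stay between $\mu_L^-$ and $\mu_L^+$. By Eq. (5.3), they differ at $x$ with probability at most $Ce^{-cL}$. The same argument applies to $s^-$, so
$$d(2t)\le2|\Lambda_L|\,d(t)^2+Ce^{-cL}.$$
Taking $L=\lceil(2/c)\ln(1/d(t))\rceil$ gives $d(2t)\le d(t)^{3/2}$ once $d(t)$ is small. Hence $t^2d(t)\to0$ along a sequence of doubling times.

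Fix a large $t$ in this sequence so that, with $\ell=\lceil t\rceil\ge\ell_1$, we have $\ell^2[d(t)+e^{-30t}]\le q_1/2$. Choose a window of length $\theta P$ around the maximum of the field. Consider a subinterval of length $t$ and the rings within distance $30t$ of a given square. If $\theta$ is small, these rings all act as in the static field, except with probability $q_1/2$, uniformly in $P$. Lemma 4(b) then applies for large $P$. ∎

## VI. DYNAMIC PHASE TRANSITION

### A. Uniform couplings

We measure the asymmetry of the waveform by
$$\alpha=f[h>2J]-f[h<-2J],\qquad\kappa=f[0<h<2J]-f[-2J<h<0].$$
By Table I, the net velocities of axis and diagonal interfaces are $v_1\alpha$ and $v_2\alpha+\kappa/2$. They have opposite signs when
$$\alpha\,(v_2\alpha+\kappa/2)<0.\tag{6.1}$$
Since $v_2\le4e$, it suffices that $\alpha\kappa<0$ and $|\kappa|>22|\alpha|$.

**Theorem 1.** Take uniform couplings and $2J<H_m<4J$, and define $P_*$ by Eq. (1.1).

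(a) There are $c_+$ and $T_0$ such that the system is disordered for $T<T_0$ and all $P\ge c_+P_*$.

(b) If Eq. (6.1) holds, then for each $\epsilon>0$ there are $c_-,P_0,T_0>0$ such that the system is $\epsilon$-ordered for $T<T_0$ and all $P_0\le P\le c_-P_*$.

The constants depend on $h$, $J$, and $\epsilon$, but not on $T$.

*Proof of (a).* Choose $\delta>0$ with $2J+3\delta<H_m<4J-\delta$. Choose $\theta\le1/2$, the reciprocal of an integer, so that $h$ varies by less than $\delta$ on intervals of length $2\theta$.

Divide $[0,1]$ into intervals of length $\theta$. One of them carries at least a fraction $\theta$ of the integral in Eq. (1.1). For small $T$ it must contain a point where $|h|>H_m-\delta$. After a spin reversal if necessary, $2J+\delta\le h\le4J-\delta$ on this interval and the next.

Suppose first that $\theta P\le e^{3J/T}$, and take $t=\theta P$. The left side of Eq. (5.2) is at least $\theta^3(P/P_*)^3$, and $P_*\to\infty$ as $T\to0$. For large $c_+$, Lemma 5 verifies Lemma 4(a) with $K=10/\theta$.

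If instead $\theta P>e^{3J/T}$, take $t=e^{2J/T}$. On every subinterval of length $2t$ in the same window, the left side of Eq. (5.2) is at least $t^3e^{-4J/T}=e^{2J/T}$. Since $\theta P/t>e^{J/T}$, Lemma 5 verifies Lemma 4(b) with $K=20$.

*Proof of (b).* By spin reversal, assume $\alpha>0$. Then $V(\pm(1,0))=v_1\alpha>0$ for the waveform $h$. For the waveform $-h$ we have $V(\pm(1,1))=-(v_2\alpha+\kappa/2)>0$.

In each case apply Lemma 3 with $t=P$, the two opposite directions, equal weights, and $V_i=V(n_i)-2\gamma>0$. By Eq. (3.5), the probability in hypothesis (ii) is at most $e^{-\lambda\gamma P}$. This is below $\epsilon_1P^{-2}$ for $P\ge P_0$. By Eq. (2.3), hypothesis (i) holds when $2(P/P_*)^3\le\epsilon_1$. ∎

Minus droplets are thus squeezed along the axes, and plus droplets along the diagonals. The ratio $(P/P_*)^3$ is, up to a constant, the number of seeds in an area $P^2$ during one cycle. It is the Avrami extended volume of Ref. [3], evaluated with the low-temperature nucleation rate. Above $P_0$, every change of dynamic phase lies between $c_-P_*$ and $c_+P_*$.

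*Example.* Let $2J<H_0<4J$, let $a>0$ be arbitrarily small, and take
$$h(u)=H_b+H_0[\cos2\pi u+a\cos4\pi u].\tag{6.2}$$
Put $\chi=\cos2\pi u$ and $\chi_*=2J/H_0$. At the bias $H_b^*=aH_0(1-2\chi_*^2)$ we have
$$h=H_0[\chi+2a(\chi^2-\chi_*^2)],$$
which increases with $\chi$ for $a<1/4$. It equals $\pm2J$ at $\chi=\pm\chi_*$, so $\alpha=0$. It is negative at $\chi=0$, so $\kappa<0$.

Both $\alpha$ and $\kappa$ are continuous in $H_b$, and $\alpha$ is strictly increasing. Equation (6.1) therefore holds on an interval of biases just above $H_b^*$. For $H_0$ slightly below $2\sqrt2J$, it holds at zero bias. Laplace's method then gives, up to constant factors, the critical period
$$P_*\asymp(J/T)^{1/6}\exp\frac{8J-2H_m}{3T}.\tag{6.3}$$

### B. Sinusoidal field

**Theorem 2.** Take layered couplings and $h(u)=H_b-H_0\sin2\pi u$, with
$$|H_b|<\min\{\eta/2,\ H_0-\eta\},\qquad H_0+|H_b|<2J-2\eta.\tag{6.4}$$
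For each $\epsilon>0$ there are $P_0$ and $T_0>0$ such that the following hold for $T<T_0$.

(a) The system is $\epsilon$-ordered for $P_0\le P\le e^{J/T}$.

(b) If also $H_0+|H_b|<2\eta$, it is $\epsilon$-ordered for all $0<P\le e^{J/T}$.

(c) It is disordered for all sufficiently large $P$.

At $H_b=0$, condition (6.4) holds for any amplitude $0<H_0<2J$ once $\eta$ is small. The model is then invariant under spin reversal combined with a shift by half a period. This symmetry is spontaneously broken in (a) and (b), where $Q^+=-Q^-\ge1-2\epsilon$. It is restored in (c), where $Q=0$.

*Proof.* Part (c) is Lemma 6. The hypotheses are symmetric under $H_b\to-H_b$, so in (a) and (b) it suffices to treat the plus state. We use the directions
$$n_1=(1,1),\qquad n_2=(-1,1),\qquad n_3=(0,-1),$$
which satisfy $n_1+n_2+2n_3=0$. By Eqs. (2.3) and (6.4), the seed rate is at most $2e^{-4J/T}$. Hypothesis (i) of Lemma 3 thus holds for all $t\le e^{J/T}$ when $T$ is small.

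(a) Table II gives $V(n_3)=0$ and
$$V(n_1)=V(n_2)=\tfrac12\big(f[h>\eta]-f[h<-2\eta]\big).$$
This is positive, because $\eta-H_b<2\eta+H_b$ and $0<\eta-H_b<H_0$. Hence Eq. (4.1) holds for $V_i=V(n_i)-2\gamma$ with small $\gamma$. Equation (3.5) verifies hypothesis (ii) with $t=P\ge P_0$.

(b) Only $P\le P_0$ remains. Begin at zero temperature. Now $H>-2\eta$ at all times, so plus staircases made of whole cells never lose a spin.

Divide time into slots of length $2P_0$. In each slot, $H>\eta$ for a total time of at least $f[h>\eta]P_0$. Consider the event that each of the nine sites of a given cell rings exactly once in the slot, at such times, row by row from the lower left. Its probability is bounded below uniformly in $P\le P_0$. By Eq. (3.3), it fills the cell if the left and lower neighboring cells are already filled.

The filling times are therefore dominated by directed last-passage times with independent geometric weights. Take a union bound over the $2^N$ directed paths of $N$ cells. A cell $N$ steps beyond the initial staircase is then filled within $CN$ slots, except with probability $e^{-N}$.

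Thus, at zero temperature, hypothesis (ii) holds with some $V_1=V_2>0$ and $V_3=0$. The failure probability is at most $e^{-ct}$ for large $t$, uniformly in $P\le P_0$.

Fix a large $t_0$, and choose a multiple $t$ of $P$ in $[t_0,t_0+P_0]$. The probability of a faulty ring in $D(x)$ is at most
$$e^{-30t}+Ct^3\int_0^1e^{-2\operatorname{dist}(h(u),\Theta)/T}du .$$
The integral tends to zero with $T$. Hypothesis (ii) therefore holds at all sufficiently low temperatures, uniformly in $P\le P_0$, and Lemma 3 applies. ∎

## VII. DISCUSSION

Theorems 1 and 2 show that a nearest-neighbor Ising ferromagnet in a uniform oscillating field can have two distinct dynamic phases at one temperature and waveform. SRN explained the DPT as a competition between the period and the metastable lifetime. Theorem 1 makes this a two-sided bound, which fixes both the Arrhenius exponent of the critical period and its power-law prefactor.

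The ordered phase found here also differs from its equilibrium counterpart. Choose two nearby biases $H_b'<H_b''$ allowed by either theorem, and a pair $(T,P)$ that is ordered for both. By monotonicity, the plus state survives for all $H_b\ge H_b'$, and the minus state for all $H_b\le H_b''$. Both therefore persist forever throughout $[H_b',H_b'']$. In these regimes coexistence is not confined to one value of the bias, as it would be if the analogy with an equilibrium conjugate field [5,6] were exact. This does not contradict the cited simulations, which concern the vicinity of the critical period at other parameters.

Several questions remain open. With uniform couplings and a pure sinusoid, $\alpha=\kappa=0$ and the net velocities vanish, so droplets can shrink only through their curvature. Theorem 1(a) and Lemma 6 apply to that model and establish its disordered phase. Our proof of order does not apply, because $T_0$ depends on the asymmetry and we cannot remove the asymmetry at fixed $T$. We have also not shown that there is only one transition point, or determined its order or its exponents.
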